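\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\won}{{\boldsymbol 1}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\cc}{{\mathsf c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Lyapunov exponents for small potentials]{Quenched and annealed Lyapunov exponents for arbitrary small random potentials}
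\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{2020 Mathematics Subject Classification.} 60K37, 82B41, 82B44.}
\thanks{\textit{Key words:}\quad Green's function, Lyapunov exponent, random potential, random walk, strong disorder, weak disorder.}

\begin{abstract}
We study simple random walk on $\Z^d$ in an i.i.d.\ potential with values in $[0,\infty]$, assuming only that the potential is close to zero in probability. For $d\ge2$ the quenched and the annealed Lyapunov exponent are asymptotic to the same explicit multiple of the Euclidean norm, uniformly in the law of the potential. This extends theorems of Kosygina, Mountford and Zerner and of Mountford and Mourrat. We then show that for small non-constant potentials the two exponents are exactly equal if $d\ge4$ and differ in every direction if $d\le3$. No additional killing rate is needed, which answers a question left open by the work of Flury, Zygouras, and Ioffe and Velenik.
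\end{abstract}
\maketitle

\section{Introduction, results, and examples}

Let $(S(n))_{n\ge0}$ be simple random walk on $\Z^d$. When it starts at $x$ we write $P_x$ and $E_x$ for its law and expectation, and we omit the subscript if $x=0$. Let $V=(V(x))_{x\in\Z^d}$ be an i.i.d.\ potential with values in $[0,\infty]$, independent of the walk, with law $\PP$ and expectation $\EE$. We measure its size by
\[
\rho=\rho(V):=\EE\big[1-e^{-V(0)}\big].
\]
Thus $\rho\to0$ if and only if $V(0)\to0$ in probability. We always assume $\rho>0$. For $d\ge2$ we also assume that the sites of finite potential form a supercritical percolation, which is automatic for small $\rho$. For $d=1$ we assume $\EE[V(0)]<\infty$. Put
\[
w_n:=\exp\Big(-\sum_{m=0}^{n-1}V(S(m))\Big),\qquad e(0,y,V):=E\big[w_{H(y)};\,H(y)<\infty\big],
\]
where $H(y)$ is the hitting time of $y$. The Euclidean norm is denoted by $|\cdot|$. For a unit vector $u$ and $b\ge0$ let
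\[
\tau_b:=\inf\{n\ge0\mid (S(n)-S(0))\cdot u\ge b\}.
\]

The quenched and the annealed Lyapunov exponent are the non-random norms on $\R^d$ given for $x\in\Z^d$ by
\[
\al_V(x)=\lim_{k\to\infty}\frac{-\ln e(0,kx,V)}{k},\qquad
\beta_V(x)=\lim_{k\to\infty}\frac{-\ln \EE[e(0,kx,V)]}{k}.
\]
For the second limit see \cite{Fl07}. The first one holds a.s.\ if $\EE[V(0)]<\infty$ \cite{Ze98}; in general it is understood in the sense of the shape theorem of \cite{Mo12}. One has $\beta_V\le\al_V$. The exponents of the potential $\ln(1+V)$ are the decay rates of the Green's function of $-\Delta+V$ and of its mean, see \cite[Section 1]{KMZ11}. We shall use the two norms through the following description.

\begin{pro}[{\cite{Mo12} and \cite[Corollary C]{Fl07}}]\label{hyp}
Let $d\ge2$ and $|u|=1$. Set $\overline\al(u):=\inf\{\al_V(x)\mid x\cdot u\ge1\}$ and define $\overline\beta(u)$ in the same way. Then
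\[
\overline\al(u)=\lim_{b\to\infty}\frac{-\ln E[w_{\tau_b}]}{b},\qquad
\overline\beta(u)=\lim_{b\to\infty}\frac{-\ln \EE E[w_{\tau_b}]}{b},
\]
where the first limit holds a.s.\ on the event that $0$ lies in the infinite cluster of sites of finite potential.
\end{pro}

Off this event $E[w_{\tau_b}]=0$ for large $b$. By duality of norms,
\begin{equation}\label{dual}
\al_V(x)=\max_{|u|=1}\overline\al(u)\,x\cdot u,\qquad \beta_V(x)=\max_{|u|=1}\overline\beta(u)\,x\cdot u .
\end{equation}

Small potentials were studied by Wang \cite{Wa01,Wa02}, who found the order of magnitude of the exponents under a second moment condition. Kosygina, Mountford and Zerner determined the asymptotics.

\begin{theo}[\cite{KMZ11}]\label{kmz}
Let $d\ge1$ and let $(V_\ga)_{\ga>0}$ be integrable potentials. Suppose that, as $\ga\searrow0$, $V_\ga(0)/\ga$ tends in law to a random variable $U$ and $\EE[V_\ga(0)]/\ga\to\EE[U]\in[0,\infty]$. Then $\al_{V_\ga}(x)/\sqrt\ga$ and $\beta_{V_\ga}(x)/\sqrt\ga$ both tend to $\sqrt{2d\,\EE[U]}\,|x|$.
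\end{theo}

This does not give the rate for heavy tails or for sparse obstacles, where the mean is not the relevant quantity. To replace it, define
\begin{equation}\label{I}
I=I(V):=\EE\bigg[\Big(\Gamma+\frac1{e^{V(0)}-1}\Big)^{-1}\bigg],\quad
\Gamma:=\begin{cases}\sum_{n\ge0}P[S(n)=0],& d\ge3,\\ 1+\pi^{-1}\ln(1/\rho),& d=2.\end{cases}
\end{equation}
Note that $\rho/\Gamma\le I\le\rho$. For $d\ge3$ this functional was found by Mountford and Mourrat, who treated multiples of a fixed potential.

\begin{theo}[\cite{MM13,MM15}]\label{mm}
Let $d\ge3$ and let $V$ be finite valued. Then the exponents $\overline\al(u)$ and $\overline\beta(u)$ of $\ga V$ are asymptotic to $\sqrt{2d\,I(\ga V)}$ as $\ga\searrow0$.
\end{theo}

Our first result covers dimension two and every way of sending the potential to zero.

\begin{theorem}\label{asy}
Let $d\ge2$ and $\eps>0$. There is $\rho_0=\rho_0(d,\eps)>0$ such that for every potential with $\rho(V)\le\rho_0$ and all $x\in\R^d$,
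\[
(1-\eps)\sqrt{2d\,I(V)}\,|x|\ \le\ \beta_V(x)\ \le\ \al_V(x)\ \le\ (1+\eps)\sqrt{2d\,I(V)}\,|x|.
\]
\end{theorem}

None of these statements decides whether $\al_V$ and $\beta_V$ are equal for small $V$, a problem which goes back to \cite[p.\ 326]{Sz98}. For $d\ge4$, equality was proved by Flury \cite{Fl08}, Zygouras \cite{Zy09} and Ioffe and Velenik \cite{IV12a} for potentials $\la+\ga V$ with $\la>0$ and $\ga<\ga^*(\la)$. For $d=2,3$ and $\la>0$, Zygouras \cite{Zy13} showed that the norms differ. The constant $\la$ gives the walk a drift which does not vanish with $\ga$. The case $\la=0$ is recorded as open in \cite{KMZ11}, \cite[Section 1.4]{IV12c} and \cite{MM13}. Our main result settles it.

\begin{theorem}\label{main}
For every $d\ge1$ there is $\rho_0=\rho_0(d)>0$ such that the following holds for every potential with $\rho(V)\le\rho_0$.
\begin{itemize}
\item[(a)] If $d\ge4$ then $\al_V=\beta_V$.
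\item[(b)] If $d\le3$ and $V(0)$ is not a.s.\ constant then $\al_V(x)>\beta_V(x)$ for all $x\ne0$.
\end{itemize}
\end{theorem}

\begin{ex}
Let $d\ge4$ and let $V$ be finite valued. By Theorem \ref{main} there is $\ga^*>0$ such that $\al_{\la+\ga V}=\beta_{\la+\ga V}$ whenever $0\le\la\le\ga^*$ and $0<\ga\le\ga^*$. The theorem also applies to $\ln(1+\ga V)$, and hence to the Green's function of $-\Delta+\ga V$.
\end{ex}

\begin{ex}
Theorem \ref{asy} contains Theorem \ref{mm}, and it contains Theorem \ref{kmz} for $d\ge2$. Indeed, in the setting of the latter $\rho(V_\ga)\to0$ and $I(V_\ga)\le\EE[V_\ga(0)]$. If $\EE[U]>0$ then $\liminf\rho(V_\ga)/\ga>0$, so $\Gamma\ga\to0$, and Fatou's lemma gives $\liminf I(V_\ga)/\ga\ge\EE[U]$. Thus $I(V_\ga)/\ga\to\EE[U]$.
\end{ex}

\begin{ex}
Let $d=2$ and fix $v\in(0,\infty]$. Let $V_\ga(0)$ equal $v$ with probability $\ga$ and $0$ otherwise. Then, whatever the height $v$,
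\[
\al_{V_\ga}(x)\sim\beta_{V_\ga}(x)\sim\sqrt{\frac{4\pi\ga}{\ln(1/\ga)}}\ |x|\qquad(\ga\searrow0).
\]
\end{ex}

\begin{ex}
No choice of $I$ makes Theorem \ref{asy} true for $d=1$. Let $V_\ga(0)$ equal $1/\ga$ with probability $\ga$ and $0$ otherwise, so that $\rho\le\ga$. The walk must visit every site on its way, hence $\al_{V_\ga}(1)\ge\EE[V_\ga(0)]=1$. On the other hand $\EE[e(0,k,V_\ga)]\ge(1-\ga)^k/(k+1)$, as one sees by letting $V_\ga$ vanish on $\{0,\dots,k-1\}$ and letting the walk hit $k$ before $-1$. So $\beta_{V_\ga}(1)\to0$.
\end{ex}

As in \cite{KMZ11}, we cut the path into crossings of slabs whose width is the expected decay length. In Section \ref{tools} we show that the random kernel of one crossing is close to the kernel for the constant potential $I$. Sections \ref{upper} and \ref{lower} prove the two bounds of Theorem \ref{asy}. In Section \ref{expa} we expand around the constant potential and obtain a renewal structure with signed weights and with estimates that are uniform in $V$. Sections \ref{weak} and \ref{strong} deduce the two parts of Theorem \ref{main} from it.

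\section{Two tools}\label{tools}

From now on $d\ge2$, unless stated otherwise. We fix a unit vector $u$, call $x\cdot u$ the \emph{level} of $x$, and put
\[
L:=(2dI)^{-1/2}.
\]
Then $L\to\infty$ as $\rho\to0$, and $\rho$ is always taken small. Until Section \ref{strong}, the constants $c,C\in(0,\infty)$ depend only on $d$. By $o(1)$ we mean a quantity that tends to $0$ as $\rho\to0$, uniformly in $u$ and in the law of $V$, while auxiliary parameters such as $t,\delta,R$ stay fixed.

The first tool says that on the time scale $L^2$ the potential acts like the constant $I$.

\begin{lemma}\label{avg}
Let $t>0$ and $n=\lfloor tL^2\rfloor$. Then $1-\EE E[w_n]\le t+o(1)$. Moreover,
\[
\EE\Big[\big|E\big[Y\,(w_\tau-e^{-I\tau})\big]\big|\Big]=o(1),
\]
uniformly over all measurable functions $Y\in[-1,1]$ and $\tau\in\{0,\dots,n\}$ of the path.
\end{lemma}

\begin{proof}
Let $\La(0):=0$ and $\La(j):=-\ln\EE[e^{-jV(0)}]$. This function is increasing and concave, so $\la(j):=\La(j+1)-\La(j)$ is non-increasing and at most $2\rho$. Let $N_k(x)$ be the number of visits to $x$ before time $k$ and $\Phi_k:=\sum_x\La(N_k(x))$. Then $\EE[w_k]=e^{-\Phi_k}$. By time reversal,
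\[
a_k:=E[\Phi_{k+1}-\Phi_k]=E[\la(J_k)],
\]
where $J_k$ is the number of returns to $0$ up to time $k$. In particular $a_k$ is non-increasing. Put $l:=\ln(1/\rho)$, so that $I\ge c\rho/l$. We claim that
\begin{equation}\label{ak}
a_k=(1+o(1))I\qquad\text{uniformly for }\rho^{-1}l^{-4}\le k\le\rho^{-1}l^2 .
\end{equation}

Let $\mu\in\{\rho l^5,\rho l^{-4}\}$ and let $\sigma$ be an independent time with $P[\sigma\ge k]=(1-\mu)^k$. Then $J_\sigma$ is geometric on $\{0,1,\dots\}$ with mean $\Gamma_\mu-1$, where
\[
\Gamma_\mu:=\sum_{k\ge0}(1-\mu)^kP[S(k)=0]=(1+o(1))\Gamma .
\]
For $d=2$ we used $P[S(2k)=0]\sim1/(\pi k)$. Let $\tilde\la(j):=\EE[e^{-jV(0)}(1-e^{-V(0)})]$. Summing the geometric series shows that $E[\tilde\la(J_\sigma)]$ is the expression (\ref{I}) with $\Gamma_\mu$ in place of $\Gamma$. Since $\EE[e^{-jV(0)}]\ge1-j\rho$, we have $\la(j)=(1+o(1))\tilde\la(j)$ uniformly for $j\le\rho^{-1/2}$. The event $\{J_\sigma>\rho^{-1/2}\}$ contributes at most $2\Gamma_\mu\rho^{3/2}=o(I)$ to $E[\la(J_\sigma)]$ and to $E[\tilde\la(J_\sigma)]$. Hence $E[a_\sigma]=(1+o(1))I$. By monotonicity,
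\[
a_k\,P[\sigma\le k]\ \le\ E[a_\sigma]\ \le\ a_k+2\rho\mu k .
\]
The left inequality with $\mu=\rho l^5$ and the right one with $\mu=\rho l^{-4}$ give (\ref{ak}).

Let $m:=\lfloor1/(\rho l)\rfloor$, so that $n/m\to\infty$. The $a_k$ with $k<\rho^{-1}l^{-4}$ sum to $o(Im)$. Therefore $E[\Phi_m]=(1+o(1))Im$ and $E[\Phi_n]=In+o(1)$, which implies the first assertion. As $\La$ is subadditive, $\Phi_n$ is bounded by a sum $\Phi'$ of $\lceil n/m\rceil$ independent copies of $\Phi_m$. Each copy is at most $2\rho m=o(1)$, so $\Phi'$ has mean $In+o(1)$ and variance $o(1)$. Also $E[\Phi'-\Phi_n]=o(1)$. Thus $E|\Phi_n-In|=o(1)$. This holds for every $t$, and $\Phi_k$ is monotone in $k$, so $\max_{k\le n}|\Phi_k-Ik|\to0$ in probability. Consequently $E[Y(w_\tau-e^{-I\tau})]$ has $\PP$-mean $o(1)$.

To bound its variance, take an independent walk, marked by primes, with range $\mathcal R'$ up to time $n$. For fixed paths the $\PP$-covariance of $w_\tau$ and $w'_{\tau'}$ equals $\EE[w_\tau w'_{\tau'}](1-e^{-\Psi})\in[0,\Psi]$, where
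\[
\Psi:=\sum_x\big(\La(N_\tau(x))+\La(N'_{\tau'}(x))-\La(N_\tau(x)+N'_{\tau'}(x))\big)\le\sum_{x\in\mathcal R'}\La(N_n(x)).
\]
Split the first walk into blocks of $m$ steps. The starting point $S(im)$ of a block is independent of the increments in that block, and $\max_xP[S(k)=x]\le Ck^{-d/2}$. So the variance is at most
\[
E[\Phi_m]\sum_{0\le i<\lceil n/m\rceil}\min\big\{1,\ C(im)^{-d/2}E[\#\mathcal R']\big\}.
\]
For $\delta>0$ the terms with $im\le\delta L^2$ contribute at most $\delta+o(1)$. The others contribute $o(1)$ because $E[\#\mathcal R']=o(L^d)$; for $d=2$ this follows from recurrence. As $\delta$ is arbitrary, the variance is $o(1)$.
\end{proof}

The second tool is a decomposition of the path into crossings. We randomize the width of the slabs in order to make the endpoint distribution smooth in all $d$ directions. Let $\theta$ be uniform on $[1,2]$ and independent of everything else; $P_x$ and $E_x$ include the average over $\theta$. Put
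\[
T:=\tau_{\theta L},\qquad \Xi:=\max_{n\le T}|S(n)-S(0)|/L,\qquad h(y):=P[S(T)=y].
\]
Let $h_b^x$ be the law under $P_x$ of the first point of the walk whose level is at least $b$.

\begin{lemma}\label{srw}
\begin{itemize}
\item[(a)] $P[\Xi>r]\le C/r$ and $P[\tau_b>tb^2]\le Ct^{-1/3}$ for all $r,t,b\ge1$.
\item[(b)] If $b-x\cdot u\ge D\ge1$ then $\sum_y|h_b^x(y)-h_b^{x'}(y)|\le C(|x-x'|/D)^{2/3}$. Moreover, $\sum_y|h(y)-h(y-z)|\le C(|z|/L)^{2/3}$.
\item[(c)] If $d\ge3$ then $h(y)\le CL^{-d}$ for all $y$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\ge0$ and $r\ge1$ let $\nu$ be the first $n\ge1$ with $|S(n)|\ge r$ or $S(n)\cdot u\le-a$. The function $|x|^2+d(x\cdot u+a)(r+1-x\cdot u)$ is harmonic, and its second term is at least $-d(r+a+2)$ at $S(\nu)$. Optional stopping gives
\begin{equation}\label{ruin}
P[|S(\nu)|\ge r]\le C(a+1)/r .
\end{equation}

(a) The first bound follows from (\ref{ruin}) with $-u$ in place of $u$. The mean time needed to move distance $rb$ is at most $(rb+1)^2$. Hence $P[\tau_b>tb^2]\le C/r+4r^2/t$, and we take $r=t^{1/3}$.

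(b) We may assume $1\le|x-x'|\le D/2$. Choose $n'\in\{n,n+1\}$ according to the parity of $x-x'$. The laws of $S(n)$ under $P_x$ and of $S(n')$ under $P_{x'}$ differ by at most $C|x-x'|/\sqrt n$ in total variation, see \cite[Chapter 2]{LL10}. By Doob's inequality, each walk reaches level $b$ by time $n+1$ with probability at most $Cn/D^2$. Taking $n=\lceil|x-x'|^{2/3}D^{4/3}\rceil$ proves the first bound. The second follows, since $h$ is the average of $h_b^0$ over $b\in[L,2L]$, and $h(\cdot-z)$ is the average of $h_b^z$ over the same interval shifted by $z\cdot u$.

(c) The event $S(T)=y$ forces $|y|\ge L$ and $\theta L\in(y\cdot u-1,y\cdot u]$, and all earlier levels must be below $y\cdot u$. Reversing the order of the increments gives
\[
h(y)\le L^{-1}\sum_{n\ge1}P\big[S(n)=y,\ S(m)\cdot u>0\text{ for }1\le m\le n\big].
\]
By (\ref{ruin}), the walk reaches distance $L/2$ through positive levels with probability at most $C/L$. From there its expected number of visits to $y$ is at most $CL^{2-d}$.
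\end{proof}

For $r\in\N\cup\{\infty\}$ define the kernels
\[
K_r(x,y):=E_x[w_T;\,S(T)=y,\ \Xi\le r],\quad \overline K_r(x,y):=E_x[e^{-IT};\,S(T)=y,\ \Xi\le r].
\]
They vanish unless $L\le(y-x)\cdot u\le3L$. Furthermore,
\begin{equation}\label{dep}
K_r(x,y)\text{ depends only on those $V(z)$ with }|z-x|\le rL\text{ and }z\cdot u<y\cdot u.
\end{equation}
Kernels are multiplied as matrices, and $D\won(x):=\sum_yD(x,y)$. A translation invariant kernel is identified with a function of $y-x$. For a stationary random kernel we put
\[
\|D\|_q:=\sum_y\|D(0,y)\|_{L^q(\PP)}\qquad(1\le q\le\infty).
\]
H\"older's inequality shows that
\begin{equation}\label{interp}
\|D\|_q\le\|D\|_1^{1/q}\qquad\text{if }|D(0,y)|\le h(y)\text{ for all }y.
\end{equation}

\begin{lemma}\label{ker}
For fixed finite $R$ and $q$ we have $\|K_R-\overline K_R\|_q=o(1)$.
\end{lemma}

\begin{proof}
By (\ref{interp}) it suffices to treat $q=1$. Fix $\delta\in(0,1/2)$ and set
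\[
T':=\tau_{(\theta-\delta)L},\qquad A:=\Big\{T'\le L^2/\delta,\ \max_{n\le T'}|S(n)|\le RL\Big\}.
\]
By Lemma \ref{srw}(a), $P[T'>L^2/\delta]$ and $P[T-T'>\delta L^2]$ are at most $C\delta^{1/3}$. On $A\cap\{\Xi>R\}$, the highest level reached before leaving the ball of radius $RL$ lies in $[(\theta-\delta)L,\theta L)$. Given the path, this has probability at most $\delta$. By the strong Markov property and Lemma \ref{avg}, $\EE E[w_{T'}-w_T]\le C\delta^{1/3}+o(1)$. Similarly $E[e^{-IT'}-e^{-IT}]\le C\delta^{1/3}$. So, up to an error $C\delta^{1/3}+o(1)$ in $\|\cdot\|_1$, we may replace $(K_R-\overline K_R)(0,y)$ by
\[
E\Big[(w_{T'}-e^{-IT'})\,\won_A\,h_{\theta L}^{S(T')}(y)\Big].
\]
Partition the ball of radius $RL$ into cells of diameter at most $\delta^2L$, whose number is bounded in terms of $d,R,\delta$. Replacing the superscript $S(T')$ by a fixed lattice point of its cell costs at most $C\delta^{2/3}$ by Lemma \ref{srw}(b). For given $\theta$, what remains has norm at most
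\[
\sum_{\text{cells }B}\EE\Big[\big|E\big[w_{T'}-e^{-IT'};\,A,\ S(T')\in B\ \big|\ \theta\big]\big|\Big].
\]
By Lemma \ref{avg} this is $o(1)$ uniformly in $\theta$. Now let $\delta\to0$.
\end{proof}

For $a>0$ and a kernel $D$ write $D^{(a)}(x,y):=e^{a(y-x)\cdot u/L}D(x,y)$. Let
\[
Z_n^{(a)}(x):=\big(K_\infty^{(a)}\big)^n\won(x),\qquad Z_n^{(a)}:=Z_n^{(a)}(0).
\]
Clearly
\begin{equation}\label{lip}
Z_n^{(a')}\le e^{3n|a'-a|}Z_n^{(a)} .
\end{equation}

\begin{lemma}\label{link}
The series $\sum_n\EE[Z_n^{(a)}]$ converges if $a<L\overline\beta(u)$, and its convergence implies $a\le L\overline\beta(u)$. The same holds for a.s.\ convergence of $\sum_nZ_n^{(a)}$ and $\overline\al(u)$.
\end{lemma}

\begin{proof}
Iterating $T$ with independent copies of $\theta$ gives times $0=T_0<T_1<\dots$ with $Z_n^{(a)}=E[e^{aS(T_n)\cdot u/L}w_{T_n}]$. For $b>0$, the last $T_n<\tau_b$ satisfies $S(T_n)\cdot u\ge b-3L$. Moreover, the integers $j_n=\lfloor S(T_n)\cdot u\rfloor$ are distinct and $\tau_{j_n}\le T_n$. Hence
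\begin{equation}\label{sand}
e^{ab/L-3a}E[w_{\tau_b}]\ \le\ \sum_{n\ge0}Z_n^{(a)}\ \le\ \sum_{j\ge0}e^{a(j+1)/L}E[w_{\tau_j}].
\end{equation}
Now apply Proposition \ref{hyp}.
\end{proof}

\section{Proof of the upper bound}\label{upper}

By (\ref{dual}) we have to show $L\overline\al(u)\le1+o(1)$. As in \cite{MM15}, we use a block argument.

Fix $M\ge1$ and a unit vector $v\perp u$. Put $n:=\lfloor dML^2\rfloor$, so that $In\le M/2$. For integers $j\ge0$ and $k$ with $j+k$ even, let $B_{j,k}$ be the set of lattice points within distance $L$ of $L(jMu+kv)$. The law of $S(n)/L$ tends to the centered Gaussian law with covariance $M\cdot\mathrm{Id}$. Its density is at least $cM^{-d/2}e^{-M/2}$ on the ball of radius $M+3$. Hence there are $\mu=cM^{-d/2}e^{-M}$ and $R=R(d,M)$ such that for small $\rho$, all $x\in B_{j,k}$ and both signs,
\[
E_x\Big[e^{-In};\ S(n)\in B_{j+1,k\pm1},\ \max_{m\le n}|S(m)-x|\le RL\Big]\ge3\mu .
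\]
Call $x$ a \emph{good} point of $B_{j,k}$ if both expectations are at least $2\mu$ when $e^{-In}$ is replaced by $w_n$. By Lemma \ref{avg} this has probability $1-o(1)$.

Choose $\eta=\eta(d,M)>0$ so small that $\eta L^d\max_yP[S(n)=y]\le\mu$ and $\eta L^d<\#B_{j,k}$ for large $L$. Call $(j,k)$ \emph{open} if all but at most $\eta L^d$ points of $B_{j,k}$ are good. By Markov's inequality each site is open with probability $1-o(1)$. The range of dependence of this site percolation is bounded in terms of $R$. By \cite{LSS97}, for small $\rho$ it dominates a supercritical oriented site percolation. So with positive probability there is an infinite open path $(j,k_j)_{j\ge0}$ with $k_0=0$ and $|k_{j+1}-k_j|=1$.

On this event, if $x$ is a good point of $B_{j,k_j}$ then, since $w_n\le1$,
\[
E_x\big[w_n;\ S(n)\text{ is a good point of }B_{j+1,k_{j+1}}\big]\ge2\mu-\mu=\mu .
\]
By the Markov property some $x\in B_{0,0}$ satisfies $E_x[w_{\tau_{(jM-2)L}}]\ge\mu^j$ for all $j\ge2$. Proposition \ref{hyp} holds a.s.\ for all starting points simultaneously, so $L\overline\al(u)\le-M^{-1}\ln\mu$ for small $\rho$. The right-hand side tends to $1$ as $M\to\infty$. \qed

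\section{Proof of the lower bound}\label{lower}

Fix $a\in(0,1)$ and $R\in\N$. On crossings with $\Xi>R$ we ignore the potential. This gives
\[
K_\infty^{(a)}(x,y)\le D(x,y):=K_R^{(a)}(x,y)+e^3P_x[S(T)=y,\ \Xi>R].
\]
Let $x_0,\dots,x_n$ be points whose levels increase by at least $L$ at each step. By (\ref{dep}), the variables $D(x_{i-1},x_i)$ with $i$ in a given residue class modulo $R+1$ are independent. We apply H\"older's inequality to the $R+1$ classes and sum over $x_1,\dots,x_n$ to get
\[
\EE[Z_n^{(a)}]\le\|D\|_{R+1}^n .
\]
By the invariance principle, $E[e^{-I\tau_{bL}}]=e^{-b}+o(1)$ for each $b\in[1,2]$, as in \cite[Section 2]{KMZ11}. Together with Lemmas \ref{srw}(a) and \ref{ker} this yields
\[
\|D\|_{R+1}\le\int_1^2e^{(a-1)b}\,db+\frac CR+o(1).
\]
Choose $R$ large and then $\rho$ small. The right-hand side is then below a constant less than $1$ which depends only on $a$. By Lemma \ref{link}, $L\overline\beta(u)\ge a$. In view of (\ref{dual}), Theorem \ref{asy} is proved. \qed

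\medskip
For $a=1/2$, this argument and (\ref{sand}) show that $\EE E[w_{\tau_b}]\le Ce^{-b/(2L)}$ for small $\rho$ and all $u$ and $b$. If $\Xi>r$ then by time $T$ the walk has advanced by $rL/\sqrt d$ in one of the $2d$ coordinate directions. Therefore
\begin{equation}\label{tail}
\|K_\infty-K_r\|_1=\EE E[w_T;\,\Xi>r]\le Ce^{-r/(2\sqrt d)}\qquad(r\in\N).
\end{equation}

\section{An expansion into independent pieces}\label{expa}

Renewal decompositions into irreducible pieces are the basis of \cite{Fl08,Zy09,IV12a}. For the annealed model with $\la=0$ and a fixed potential, one was obtained in \cite{IV12b}. We need estimates that are uniform as $\rho\to0$, and we get them by decomposing kernels instead of paths. The grouping by overlapping intervals is in the spirit of the lace expansion \cite{BS85}.

Let $a\in(0,2]$. By Lemma \ref{srw}(a) there is $t_0=t_0(d)\ge2$ with
\begin{equation}\label{t0}
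P[T>t_0L^2\text{ or }\Xi>t_0]\le1/8 .
\end{equation}
Let $R\ge t_0$ be an integer and $\chi:=\overline K_R^{(a)}\won(0)$. Then $c\le\chi\le C$. We stress that $c$ and $C$ never depend on $R$ or $a$. Define the probability kernel $p:=\overline K_R^{(a)}/\chi$ and
\[
D_0:=p,\qquad D_R:=K_R^{(a)}/\chi-p,\qquad D_r:=\big(K_r^{(a)}-K_{r-1}^{(a)}\big)/\chi\quad(r>R).
\]
These kernels sum to $K_\infty^{(a)}/\chi$. Put $\ka:=1/(64\sqrt d)$. By Lemmas \ref{srw}(a) and \ref{ker}, (\ref{interp}) and (\ref{tail}),
\begin{equation}\label{three}
\|D_R\|_{4(R+1)}=o(1),\qquad\sum_{r>R}\|D_r\|_\infty\le\frac CR,\qquad\|D_r\|_4\le Ce^{-8\ka r}\quad(r>R).
\end{equation}

A \emph{word} is a finite sequence $\br=(r_1,\dots,r_k)$ of letters from $\{0,R,R+1,\dots\}$. We write $|\br|=k$ and $D_\br:=D_{r_1}\cdots D_{r_k}$. To the $i$-th letter we attach the integer interval $J_i:=[i-r_i,\,i-1]$, which has $r_i$ elements. An integer $j\in[0,k]$ is a \emph{cut} if it lies in none of the $J_i$. A word is \emph{admissible} if $0$ is a cut, that is, if $r_i\le i-1$ for all $i$. A non-empty word is \emph{connected} if none of $1,\dots,k-1$ is a cut, and \emph{irreducible} if it is also admissible.

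Every non-empty word is, in a unique way, a connected word followed by a possibly empty admissible word. Every admissible word is, in a unique way, a concatenation of irreducible ones. For a connected word the union of the $J_i$ is an integer interval, and we let $\sigma(\br)$ be one plus its cardinality. Then $|\br|$ and all letters of $\br$ are at most $\sigma(\br)$.

\begin{lemma}\label{gap}
Let $\eps>0$. There are $R\ge t_0$ and $\rho_0>0$, depending only on $d$ and $\eps$, such that for $\rho\le\rho_0$, all $u$ and all $a\in(0,2]$,
\[
\sum_{\br\ \mathrm{connected},\ \br\ne(0)}e^{2\ka\sigma(\br)}\,\|D_\br\|_2\le\eps .
\]
\end{lemma}

\begin{proof}
Fix such a word, of length $k$. Choose a minimal family $J_{i_1},J_{i_2},\dots$, where $i_1<i_2<\dots$, with the same union as all the $J_i$. By minimality the left endpoints increase as well, and some integer lies strictly between $J_{i_l}$ and $J_{i_{l+2}}$. Keeping either the odd or the even values of $l$, we obtain a non-empty set $\mathcal C$ of indices with
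\begin{equation}\label{cover}
\sum_{i\in\mathcal C}r_i\ge\frac{\sigma(\br)-1}2,\qquad i'-r_{i'}>i\quad\text{for all }i<i'\text{ in }\mathcal C .
\end{equation}

Let the levels of $x_0,\dots,x_k$ increase by at least $L$ at each step. By (\ref{dep}), $D_{r_i}(x_{i-1},x_i)$ depends only on the potential at levels in $[x_{i-1}\cdot u-r_iL,\ x_i\cdot u)$. Two of these intervals are disjoint if $i'-r_{i'}>i$. So the factors with $i\in\mathcal C$ are independent. So are the factors with $r_i=R$ and $i$ in a given residue class modulo $R+1$. We use H\"older's inequality with exponent $4$ for the product over $\mathcal C$, with exponent $4(R+1)$ for each residue class of the remaining letters $R$, and with exponent $\infty$ for all other letters. Summing over $x_1,\dots,x_k$ gives
\[
\|D_\br\|_2\le\prod_{i\in\mathcal C}\|D_{r_i}\|_4\prod_{i\notin\mathcal C}b_{r_i},
\]
where $b_0=1$, $b_R=\|D_R\|_{4(R+1)}$ and $b_r=\|D_r\|_\infty$ for $r>R$.

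By (\ref{cover}) and $\sigma(\br)\ge k$ we have $e^{2\ka\sigma(\br)}\le e^{3\ka-\ka k}\prod_{i\in\mathcal C}e^{6\ka r_i}$. Put $b:=\sum_rb_r$ and $\eta:=\sum_{r\ge R}e^{6\ka r}\|D_r\|_4$. We sum over $k$, over all non-empty $\mathcal C\subseteq\{1,\dots,k\}$ and over all letters. This bounds the sum in the lemma by
\[
e^{3\ka}\sum_{k\ge1}e^{-\ka k}\big((b+\eta)^k-b^k\big),
\]
which is at most $C\eta$ if $b+\eta\le e^{\ka/2}$. By (\ref{three}), $b\le1+C/R+o(1)$ and $\eta\le Ce^{-2\ka R}+o(1)$. It remains to choose $R$ large and then $\rho_0$ small.
\end{proof}

From now on $\eps$ is a small constant depending only on $d$, and $R$ and $\rho$ are as in Lemma \ref{gap}. Let $Q_k$ be the sum of $D_\br$ over the irreducible words of length $k$. Then $Q_1=p$ and $Q_k=0$ for $2\le k\le R$. For $k\ge2$, $Q_k(x,y)$ vanishes unless $|y-x|\le k^2L$ and $kL\le(y-x)\cdot u\le3kL$, and it depends only on the potential in
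\begin{equation}\label{Ak}
A_k(x,y):=\{z\in\Z^d\mid |z-x|\le k^2L,\ x\cdot u\le z\cdot u<y\cdot u\}.
\end{equation}
In particular, given the intermediate points, the parts of a word between consecutive cuts give independent factors.

Let $G_n$ be the sum of $D_\br$ over the admissible words of length $n$, with $G_0$ the identity. Although the $Q_k$ are signed, $G_n$ is not. Summing over each letter separately gives
\begin{equation}\label{G}
G_n=p^{n\wedge R}\prod_{i=R+1}^n\frac{K_{i-1}^{(a)}}{\chi}\ \ge0 .
\end{equation}

Let $F(\zeta):=\sum_{k\ge1}\zeta^k\,\EE[Q_k\won(0)]$. By Lemma \ref{gap}, $|F(\zeta)-\zeta|\le\eps$ for $|\zeta|\le e^{2\ka}$. We assume $\eps<e^\ka-1$. By Rouch\'e's theorem, $1-F$ has exactly one zero $s$ in the disc $|\zeta|\le e^\ka$. This zero is simple and real, and $|s-1|\le\eps$. Decomposing words at their cuts, we find for small $|\zeta|$ that
\begin{equation}\label{gen}
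\sum_{n\ge0}\zeta^n\EE[G_n\won(0)]=\frac1{1-F(\zeta)},\qquad
\sum_{n\ge0}\Big(\frac\zeta\chi\Big)^n\EE[Z_n^{(a)}]=1+\frac{\widetilde F(\zeta)}{1-F(\zeta)} .
\end{equation}
Here $\widetilde F$ is defined like $F$, with connected instead of irreducible words, and is analytic for $|\zeta|<e^{2\ka}$.

\begin{lemma}\label{crit}
If $a>L\overline\beta(u)$ then $\chi\ge s$. If $a=L\overline\beta(u)$ then $\chi\le s$.
\end{lemma}

\begin{proof}
The second series in (\ref{gen}) converges for $|\zeta|<s$. So $\chi<s$ implies $a\le L\overline\beta(u)$ by Lemma \ref{link}. The first identity in (\ref{gen}) shows that $s^n\EE[G_n\won(0)]\to1/(sF'(s))\ne0$. By (\ref{G}), $\EE[Z_n^{(a)}]\ge\chi^n\EE[G_{n+R}\won(0)]$. If $\chi>s$, this grows exponentially. By (\ref{lip}), $\sum_n\EE[Z_n^{(a')}]$ then diverges for some $a'<a$, and so $L\overline\beta(u)<a$.
\end{proof}

\section{Proof of equality for $d\ge4$}\label{weak}

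We use a second moment argument of the kind known from directed polymers \cite{Bo89,Si95}; the expansion below is similar to the one in \cite{IV12a}. Define
\[
f:=\sum_{k\ge1}s^k\,\EE[Q_k],\qquad t:=\sum_{j\ge0}f^j .
\]
These are signed translation invariant kernels, and $\sum_yf(y)=F(s)=1$. Each of their entries is a finite sum, because every letter raises the level by at least $L$. The assumption $d\ge4$ enters through the next lemma.

\begin{lemma}\label{bubble}
If $d\ge4$ and $\eps$ is small enough, depending only on $d$, then $\sum_{y\ne0}t(y)^2\le CL^{-d}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{pp}
\sum_yp(y)^2\le CL^{-d},\qquad\sum_yp(y)|y|^2\le CL^2,\qquad\sum_yp(y)\wedge p(y+z)\ge c\quad(|z|\le cL).
\end{equation}
The first bound follows from $p\le Ch$ and Lemma \ref{srw}(c). For the second, let $\nu$ be an independent time with $P[\nu\ge n]=e^{-In}$. Then $E[e^{-IT}|S(T)|^2]\le E[\max_{n\le\nu}|S(n)|^2]\le4/I$. For the third, $p\ge ch'$ with $h'(y):=P[S(T)=y,\,T\le t_0L^2,\,\Xi\le t_0]$. By (\ref{t0}) and Lemma \ref{srw}(b), $\sum_yh'(y)\wedge h'(y+z)\ge1/2$ for $|z|\le cL$.

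Write $\hat p(\xi):=\sum_yp(y)e^{i\xi\cdot y}$ and $\omega(\xi):=\min\{1,L^2|\xi|^2\}$ for $\xi\in[-\pi,\pi]^d$. With $p_z(y):=p(y)\wedge p(y+z)$ we have $p\ge(p_z+p_z(\cdot-z))/2$. Hence
\[
1-|\hat p(\xi)|\ge c\,\big(1-|\cos(\xi\cdot z/2)|\big)\qquad(|z|\le cL).
\]
Let $\xi_j$ be a coordinate of $\xi$ of maximal modulus, and take $z=\lfloor\min\{cL,\pi/|\xi_j|\}\rfloor e_j$. This gives $1-|\hat p|^2\ge c\,\omega$.

By Lemma \ref{gap} and (\ref{pp}),
\begin{equation}\label{fp}
\sum_y|f(y)-p(y)|\,(1+|y|^2/L^2)\le C\eps .
\end{equation}
Since $1-|\hat f(\xi)|^2=\sum_{y,y'}f(y)f(y')\big(1-\cos(\xi\cdot(y-y'))\big)$, and likewise for $p$, we obtain $1-|\hat f|^2\ge(c-C\eps)\omega$. For small $\eps$ it follows that $|\hat f|\le1$ and $|1-\hat f|\ge c\,\omega$. Moreover, $|\operatorname{Im}\hat f(\xi)-m\cdot\xi|\le CL^2|\xi|^2$, where $m:=\sum_yyf(y)$. By (\ref{fp}), $m\cdot u\ge L/2$. Altogether,
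\[
|1-\hat f(\xi)|\ge c\,\big(|m\cdot\xi|+L^2|\xi|^2\big)\quad\text{if }|\xi|\le1/L,\qquad|1-\hat f(\xi)|\ge c\quad\text{otherwise}.
\]

Every irreducible word other than $(0)$ consists of the letter $0$ followed by a connected word other than $(0)$. By Lemma \ref{gap}, $f$ is therefore the convolution of $p$ with a function of $\ell^1$-norm at most $C$. So $\sum_yf(y)^2\le CL^{-d}$. The Fourier transforms of the partial sums of $\sum_{j\ge1}f^j$ are bounded by $2|\hat f|/|1-\hat f|$. By Parseval's identity, Fatou's lemma, a rotation and scaling,
\[
\sum_{y\ne0}t(y)^2\le C\sum_yf(y)^2+CL^{-d}\int_{|\xi|\le1}\frac{d\xi}{(|\xi_1|+|\xi|^2)^2}.
\]
Integration over $\xi_1$ bounds the last integral by $2\int|\xi'|^{-2}d\xi'$, taken over the unit ball of $\R^{d-1}$. This is finite for $d\ge4$.
\end{proof}

Let $G:=\sum_ns^nG_n$. For $b>0$ put
\[
\psi_b(y):=\won_{y\cdot u<b},\qquad\varphi_b:=\psi_b-f\psi_b,\qquad Y_b:=\sum_yG(0,y)\varphi_b(y).
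\]

\begin{lemma}\label{L2}
If $d\ge4$ and $\eps$ is small enough, depending only on $d$, then $\EE[Y_b]=1$ and $\sup_b\EE[Y_b^2]<\infty$.
\end{lemma}

\begin{proof}
For $k\ge2$ let $X_k:=s^k(Q_k-\EE[Q_k])$, and let $X:=\sum_kX_k$. By Lemma \ref{gap},
\begin{equation}\label{X}
\sum_{k\ge2}e^{\ka k}\|X_k\|_2\le\eps .
\end{equation}
We have $G=\sum_j(f+X)^j=\sum_m(tX)^mt$ and $t\varphi_b=\psi_b$. Hence, with $y_0=0$,
\[
Y_b=1+\sum_{m\ge1}\ \sum_{(x_i,y_i,k_i)_{i\le m}}\psi_b(y_m)\prod_{i=1}^mt(x_i-y_{i-1})\,X_{k_i}(x_i,y_i).
\]
Only finitely many terms are non-zero. We call their index sequences \emph{chains}. In a chain, the sets $A_i:=A_{k_i}(x_i,y_i)$ from (\ref{Ak}) occupy disjoint, increasing intervals of levels. So its random factors are independent and centered, and $\EE[Y_b]=1$.

Expand $\EE[(Y_b-1)^2]$ as a sum over two chains, the second one marked by primes. The expectation of the product of all random factors vanishes unless every $A_i$ meets some $A'_j$ and every $A'_j$ meets some $A_i$. In that case, by the Cauchy--Schwarz inequality and independence within each chain, its modulus is at most the product of the $L^2(\PP)$-norms of the factors.

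Consider the pairs $(i,j)$ with $A_i\cap A'_j\ne\emptyset$. For two of them, $i<\tilde\imath$ implies $j\le\tilde\jmath$. Since no index is left out, these pairs are the successive positions of a path from $(0,0)$ with steps $(1,1)$, $(1,0)$, $(0,1)$, the first step being $(1,1)$. There are at most $3^n$ such paths with $n$ steps. We show that each contributes at most $(C\eps)^n$, which proves the lemma.

If the path arrives at $(i,j)$ by a step $(1,0)$, then both $A_{i-1}$ and $A_i$ meet $A'_j$. So the \emph{gap} $[y_{i-1}\cdot u,\,x_i\cdot u]$ is contained in $[x'_j\cdot u,\,y'_j\cdot u]$. The analogous statement holds for steps $(0,1)$. The gaps of one chain are disjoint, so the total length of all these gaps is at most $3L(\sum k_i+\sum k'_j)$. We thus only increase the sum by inserting a factor $e^{-\ka g/(6L)}$ for each such gap of length $g$ and a factor $e^{\ka k/2}$ for each $X_k$.

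Now we sum over the variables introduced by each step, beginning with the last step. By (\ref{fp}),
\[
\sum_x|t(x)|e^{-\ka x\cdot u/(6L)}\le\sum_{j\ge0}\big((1+C\eps)e^{-\ka/6}\big)^j\le C .
\]
With (\ref{X}), a step $(1,0)$ or $(0,1)$ therefore gives a factor of at most $C\eps$. A step $(1,1)$ imposes $|x_i-x'_j|\le(k_i^2+k_j'^2)L$. Let $N$ be the number of lattice points in the ball of radius $(k^2+k'^2)L$ around $0$. We separate the value $t(0)=1$ and use the Cauchy--Schwarz inequality and Lemma \ref{bubble} to get, for all $y,y'$,
\[
\sum_{|x-x'|\le(k^2+k'^2)L}|t(x-y)|\,|t(x'-y')|\le\big(1+(CNL^{-d})^{1/2}\big)^2\le C(kk')^{2d}.
\]
By (\ref{X}), such a step gives a factor of at most $C\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $\eps$ as in Lemma \ref{L2}. Let $\rho$ be so small that Lemma \ref{gap} applies and that $L\overline\al(u)\le2$ for all $u$. Suppose that $\overline\beta(u)<\overline\al(u)$ for some $u$, and choose $a$ with $L\overline\beta(u)<a<L\overline\al(u)$. Then $s\le\chi$ by Lemma \ref{crit}. By Lemma \ref{link} and stationarity, a.s.\ $\sum_nZ_n^{(a)}(x)<\infty$ for all $x$. Since $p$ has finite support, (\ref{G}) gives
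\[
\sum_yG(0,y)\le\sum_{n<R}s^n+s^R\sum_xp^R(0,x)\sum_{n\ge0}Z_n^{(a)}(x)<\infty\qquad\text{a.s.}
\]
The functions $\varphi_b$ are uniformly bounded and tend pointwise to $1-\sum_yf(y)=0$ as $b\to\infty$. As $G\ge0$, dominated convergence shows that $Y_b\to0$ a.s. But by Lemma \ref{L2} the $Y_b$ are uniformly integrable with mean $1$. This contradiction proves $\overline\al=\overline\beta$, and (\ref{dual}) gives $\al_V=\beta_V$.
\end{proof}

\section{Proof of strict inequality for $d\le3$}\label{strong}

For $d=1$, $e(0,k,V)$ is a product of $k$ translates of $e(0,1,V)$. This variable is decreasing in the potential and strictly decreasing in $V(0)$, so it is not constant. The ergodic theorem, Jensen's inequality and Harris' inequality give
\[
\al_V(1)=-\EE[\ln e(0,1,V)]>-\ln\EE[e(0,1,V)]\ge\beta_V(1).
\]

Now let $d\in\{2,3\}$. We combine Section \ref{expa} with the fractional moment method and the quadratic change of measure of Lacoin \cite{La10}, which were adapted to the case $\la>0$ in \cite{Zy13}. Let $\rho$ be so small that Lemma \ref{gap} applies and that $L\overline\beta(u)\le2$ for all $u$. Fix $V$ and $u$, and put $a:=L\overline\beta(u)$. From here on constants may depend on $V$ and $u$.

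\begin{lemma}\label{frac}
There is $\zeta\in(s,e^\ka)$ such that $Y(x):=\sum_m\zeta^mG_m\won(x)$ satisfies $\EE[Y(0)^{4/5}]<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(b) for $d=2,3$]
Splitting each word at its first positive cut gives
\[
\sum_{n\ge1}(\zeta/\chi)^nZ_n^{(a)}\le\sum_{\sigma\ge1}\sum_yM_\sigma(y)Y(y),\qquad M_\sigma(y):=\sum_{\br\text{ connected},\ \sigma(\br)=\sigma}\zeta^{|\br|}\,|D_\br(0,y)| .
\]
The variables $M_\sigma(y)$ and $Y(y)$ are independent. Moreover, $M_\sigma(y)=0$ for $|y|>C\sigma^2$, and $\EE[M_\sigma(y)]\le Ce^{-\ka\sigma}$ by Lemma \ref{gap}. By Lemma \ref{frac} and subadditivity of $x\mapsto x^{4/5}$, the double sum has a finite moment of order $4/5$ and is a.s.\ finite. By Lemma \ref{crit}, $\zeta/\chi>1$. Hence (\ref{lip}) shows that $\sum_nZ_n^{(a')}<\infty$ a.s.\ for some $a'>a$. By Lemma \ref{link}, $\overline\al(u)>\overline\beta(u)$. This holds for every $u$, and (\ref{dual}) gives the claim.
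\end{proof}

\begin{proof}[Proof of Lemma \ref{frac}]
\emph{Step 1: The annealed path is diffusive.} By (\ref{G}), $s^jG_j\won(x_0)$ is a sum of non-negative weights $W(\ga)$ over the sequences $\ga$ of $j$ consecutive crossings starting at $x_0$. Each $W(\ga)$ is a non-random multiple of $\exp(-\sum_zN_\ga(z)V(z))$. Here $N_\ga(z)$ counts the visits to $z$ during the crossings $R+1,\dots,j$, leaving out the last point of each. Let $\mu_j$ be the measure with masses $\EE[W(\ga)]$. Let $x_i$ be the endpoint of the $i$-th crossing and $\Xi_i$ its value of $\Xi$. We claim that for some $v\in\R^d$ and all $0\le i<i'\le j$,
\begin{equation}\label{diff}
\mu_j(1)\le C,\qquad\mu_j\big(|x_{i'}-x_i-(i'-i)v|^2\big)\le C(i'-i),\qquad\mu_j(\Xi_{i'}^d)\le C .
\end{equation}

Put $f_k(y):=s^k\EE[Q_k(0,y)]$ and $g_m(y):=s^m\EE[G_m(0,y)]\ge0$. Since $\sum_{k,y}kf_k(y)=sF'(s)\ne0$, we can choose $v$ with $\sum_{k,y}f_k(y)(y-kv)=0$. Let $F_0,F_1,F_2$ be the sums over $k,y$ of $\zeta^kf_k(y)$ multiplied by $1$, $y-kv$ and $|y-kv|^2$, respectively. Then
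\[
\sum_{m,y}\zeta^mg_m(y)=\frac1{1-F_0},\qquad\sum_{m,y}\zeta^mg_m(y)|y-mv|^2=\frac{F_2}{(1-F_0)^2}+\frac{2F_1\cdot F_1}{(1-F_0)^3}.
\]
In a disc of radius greater than $1$, the only singularity is $\zeta=1$. It is a simple pole of the first function and, as $F_1(1)=0$, a pole of order at most two of the second. Hence $\sum_yg_m(y)\le C$ and $\sum_yg_m(y)|y-mv|^2\le Cm$. This proves the first bound in (\ref{diff}).

For the second bound, expand $G_j$ into words and single out the irreducible factors that contain the letters number $i+1$ and $i'$. These factors may coincide. Summing over the admissible words before, between and after them gives non-negative kernels $g_m$. Only for the factors singled out do we take absolute values. Such a factor of length $k$ has at most $k$ possible positions in the word, total absolute weight at most $Ce^{-\ka k}$, and spatial diameter at most $Ck^2$. So the integral is at most
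\[
C\sum_{k,k'}kk'e^{-\ka(k+k')}(i'-i+k^4+k'^4)\le C(i'-i).
\]
In the word expansion, $\lceil\Xi_{i'}\rceil\vee R$ becomes $r_{i'}\vee R$, which is at most $Ck$ in an irreducible factor of length $k$. So the same argument gives the third bound.

\emph{Step 2: Typical paths.} Let $B$ be large, and let $n$ be large depending on $B$. The constants $c,C$ depend on neither, while $c_B,C_B$ may depend on $B$. Let $n/2\le j<n$. Call a pair of integers $i<i'$ in $[n/15,n/10]$ \emph{regular} for $\ga$ if
\[
|x_{l'}-x_l-(l'-l)v|\le B\sqrt{l'-l}\qquad\text{for }(l,l')\in\{(0,i),(0,i'),(i,i')\}.
\]
The sum of $1/(i'-i)$ over all pairs in this range is at least $cn\ln n$. Call $\ga$ \emph{typical} if the regular pairs contribute at least half of this sum and if $\ga$ visits at most $Bn$ sites. This notion is translation invariant. The number of visited sites is at most $C\sum_i\Xi_i^d$. By (\ref{diff}) and Markov's inequality,
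\begin{equation}\label{atyp}
\mu_j(\ga\text{ is not typical})\le C/B .
\end{equation}

\emph{Step 3: A change of measure.} Partition $\Z^d$ into a grid of cubes $\cc$ of side $\lceil\sqrt n\rceil$ with corners $x_\cc$. Define
\begin{align*}
\Omega_\cc&:=\big\{z\in\Z^d\ \big|\ nL/20\le(z-x_\cc)\cdot u\le nL/3,\ \dist(z-x_\cc,\R v)\le2B\sqrt n\big\},\\
\phi(z)&:=|z|^{-1}\quad\text{if }0<|z|\le n^2\text{ and }\dist(z,\R v)\le B\sqrt{|z|},
\end{align*}
and $\phi(z):=0$ otherwise. As $d\le3$, we have $\#\Omega_\cc\le C_Bn^2$ and $\sum_z\phi(z)^2\le C_B\ln n$. Put $\eta_z:=e^{-V(z)}-\EE[e^{-V(0)}]$ and
\[
U_\cc:=\sum_{z,z'\in\Omega_\cc}\phi(z-z')\,\eta_z\eta_{z'} .
\]
Consider any law under which the $\eta_z$ are independent, with means $m_z$. Splitting $U_\cc$ into its constant, linear and quadratic part in the centered variables, and using Young's inequality for the linear part, we get
\begin{equation}\label{var}
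\Var(U_\cc)\le\Big(2\,\#\Omega_\cc+4\Big(\sum_z|m_z|\Big)^2\Big)\sum_z\phi(z)^2 .
\end{equation}
Under $\PP$ this gives $\EE[U_\cc^2]\le C_Bn^2\ln n$, since $\EE[U_\cc]=0$.

Let $\PP_\ga$ be the product measure with density $W(\ga)/\EE[W(\ga)]$ with respect to $\PP$. Under $\PP_\ga$ we have $m_z=0$ if $N_\ga(z)=0$. If $N_\ga(z)\ge1$, concavity of $\La$ gives
\[
1\ge m_z\ge\Var\big(e^{-V(0)}\big)\big/\EE\big[e^{-V(0)}\big]>0,
\]
because $V(0)$ is not constant. Let $\ga$ be typical and start in $\cc$. For a regular pair, both $x_i$ and $x_{i'}$ lie in $\Omega_\cc$ and have $N_\ga\ge1$. Moreover $i'-i\le|x_{i'}-x_i|\le C_B(i'-i)$, so $\phi(x_{i'}-x_i)\ge c_B/(i'-i)$. Hence $U_\cc$ has $\PP_\ga$-mean at least $c_Bn\ln n$. By (\ref{var}) its $\PP_\ga$-variance is at most $C_Bn^2\ln n$.

Set $\omega_\cc:=1/B$ if $U_\cc>n(\ln n)^{3/4}$, and $\omega_\cc:=1$ otherwise. By Chebyshev's inequality, for large $n$,
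\begin{equation}\label{om}
\EE[\omega_\cc^{-4}]\le2,\qquad\EE_\ga[\omega_\cc]\le2/B\quad\text{for all typical $\ga$ starting in }\cc .
\end{equation}

\emph{Step 4: Coarse graining.} Let $\zeta:=se^{1/n}$, which is less than $e^\ka$ for large $n$. With absolute values taken entrywise, define
\[
\mathcal K:=\sum_{0\le j<n}\ \sum_{k\ge n-j}\zeta^{j+k}\,G_j\,|Q_k| .
\]
Split an admissible word at its first cut at a position $\ge n$, and repeat this with the remainder until fewer than $n$ letters are left. Since $G_j\won\le C^j$, we obtain
\begin{equation}\label{YK}
Y(0)\le C^n\sum_{M\ge0}\mathcal K^M\won(0).
\end{equation}
The entry $\mathcal K(x,y)$ vanishes unless $(y-x)\cdot u\ge nL$. It depends only on the potential at levels in $[x\cdot u,\,y\cdot u)$, and if $x\in\cc$ then this slab contains $\Omega_\cc$.

For $x\in\cc$ we bound $\EE[\omega_\cc\mathcal K(x,y)]$ as follows. In the terms with $j\ge n/2$, the factor $|Q_k|$ is independent of $\omega_\cc$ and $W(\ga)$, and $\EE[\omega_\cc W(\ga)]=\EE[W(\ga)]\,\EE_\ga[\omega_\cc]$. We use (\ref{om}) for typical $\ga$ and $\omega_\cc\le1$ for the other $\ga$. In the terms with $j<n/2$ we also use $\omega_\cc\le1$. There $k>n/2$, and $\zeta^k\|Q_k\|_1\le Ce^{-\ka k}$. In this way we get a bound $\EE[\omega_\cc\mathcal K(x,y)]\le\nu(y-x)$, where $\nu$ does not depend on $\cc$. By (\ref{diff}) and (\ref{atyp}),
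\begin{equation}\label{nu}
\sum_y\nu(y)\le C/B,\qquad\sum_y\nu(y)|y-nv|^2\le Cn .
\end{equation}

Let $\nu(\cc'-\cc)$ be the sum of $\nu$ over the difference set of two cubes, and put $\delta(\cc'):=1+\dist(\cc'-\cc,nv)/\sqrt n$. For fixed $\cc$, each point lies in at most $2^d$ of these sets, and $\sum_{\cc'}\delta(\cc')^{-4}\le C$. By H\"older's inequality, the Cauchy--Schwarz inequality and (\ref{nu}),
\[
\sum_{\cc'}\nu(\cc'-\cc)^{4/5}\le C\Big(\sum_{\cc'}\delta(\cc')\,\nu(\cc'-\cc)\Big)^{4/5}\le CB^{-2/5}.
\]
We fix $B$ so large that this is at most $1/4$.

For cubes $\cc_0\ni0,\cc_1,\dots,\cc_M$, let $\Sigma$ be the sum of $\prod_{i=1}^M\mathcal K(y_{i-1},y_i)$ over $y_i\in\cc_i$, with $y_0=0$. In each term that is not identically zero, the factors $\omega_{\cc_{i-1}}\mathcal K(y_{i-1},y_i)$ depend on disjoint slabs. If there is such a term, the $\omega_{\cc_{i-1}}$ are in particular independent. H\"older's inequality and (\ref{om}) give
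\[
\EE[\Sigma^{4/5}]\le\EE\Big[\prod_{i=1}^M\omega_{\cc_{i-1}}^{-4}\Big]^{1/5}\,\EE\Big[\Sigma\prod_{i=1}^M\omega_{\cc_{i-1}}\Big]^{4/5}\le\prod_{i=1}^M2\,\nu(\cc_i-\cc_{i-1})^{4/5}.
\]
Summing over the cubes yields $\EE[(\mathcal K^M\won(0))^{4/5}]\le2^{-M}$. The lemma now follows from (\ref{YK}).
\end{proof}

\begin{thebibliography}{KMZ11}

\bibitem[Bo89]{Bo89}{\sc E.\ Bolthausen}. A note on the diffusion of directed polymers in a random environment. \textit{Comm.\ Math.\ Phys.} {\bf 123}, 529--534 (1989).

\bibitem[BS85]{BS85}{\sc D.\ Brydges, T.\ Spencer}. Self-avoiding walk in 5 or more dimensions. \textit{Comm.\ Math.\ Phys.} {\bf 97}, 125--148 (1985).

\bibitem[Fl07]{Fl07}{\sc M.\ Flury}. Large deviations and phase transition for random walks in random nonnegative potentials. \textit{Stoch.\ Proc.\ Appl.} {\bf 117}, 596--612 (2007).

\bibitem[Fl08]{Fl08}{\sc M.\ Flury}. Coincidence of Lyapunov exponents for random walks in weak random potentials. \textit{Ann.\ Probab.} {\bf 36}, 1528--1583 (2008).

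\bibitem[IV12a]{IV12a}{\sc D.\ Ioffe, Y.\ Velenik}. Crossing random walks and stretched polymers at weak disorder. \textit{Ann.\ Probab.} {\bf 40}, 714--742 (2012).

\bibitem[IV12b]{IV12b}{\sc D.\ Ioffe, Y.\ Velenik}. Self-attractive random walks: the case of critical drifts. \textit{Comm.\ Math.\ Phys.} {\bf 313}, 209--235 (2012).

\bibitem[IV12c]{IV12c}{\sc D.\ Ioffe, Y.\ Velenik}. Stretched polymers in random environment. In: \textit{Probability in Complex Physical Systems}, Springer (2012). arXiv:1011.0266.

\bibitem[KMZ11]{KMZ11}{\sc E.\ Kosygina, T.S.\ Mountford, M.P.W.\ Zerner}. Lyapunov exponents of Green's functions for random potentials tending to zero. \textit{Probab.\ Theory Relat.\ Fields} {\bf 150}, 43--59 (2011). arXiv:0903.4928.

\bibitem[La10]{La10}{\sc H.\ Lacoin}. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \textit{Comm.\ Math.\ Phys.} {\bf 294}, 471--503 (2010).

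\bibitem[LL10]{LL10}{\sc G.F.\ Lawler, V.\ Limic}. \textit{Random Walk: A Modern Introduction.} Cambridge University Press (2010).

\bibitem[LSS97]{LSS97}{\sc T.M.\ Liggett, R.H.\ Schonmann, A.M.\ Stacey}. Domination by product measures. \textit{Ann.\ Probab.} {\bf 25}, 71--95 (1997).

\bibitem[MM13]{MM13}{\sc T.\ Mountford, J.-C.\ Mourrat}. Lyapunov exponents of random walks in small random potential: the lower bound. \textit{Comm.\ Math.\ Phys.} {\bf 323}, 1071--1120 (2013).

\bibitem[MM15]{MM15}{\sc T.\ Mountford, J.-C.\ Mourrat}. Lyapunov exponents of random walks in small random potential: the upper bound. \textit{Electron.\ J.\ Probab.} {\bf 20} (2015). arXiv:1404.7051.

\bibitem[Mo12]{Mo12}{\sc J.-C.\ Mourrat}. Lyapunov exponents, shape theorems and large deviations for the random walk in random potential. \textit{ALEA} {\bf 9} (2012). arXiv:1106.3995.

\bibitem[Si95]{Si95}{\sc Ya.G.\ Sinai}. A remark concerning random walks with random potentials. \textit{Fund.\ Math.} {\bf 147}, 173--180 (1995).

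\bibitem[Sz98]{Sz98}{\sc A.-S.\ Sznitman}. \textit{Brownian Motion, Obstacles and Random Media.} Springer (1998).

\bibitem[Wa01]{Wa01}{\sc W.-M.\ Wang}. Mean field bounds on Lyapunov exponents in $\Z^d$ at the critical energy. \textit{Probab.\ Theory Relat.\ Fields} {\bf 119}, 453--474 (2001).

\bibitem[Wa02]{Wa02}{\sc W.-M.\ Wang}. Mean field upper and lower bounds on Lyapunov exponents. \textit{Amer.\ J.\ Math.} {\bf 124}, 851--878 (2002).

\bibitem[Ze98]{Ze98}{\sc M.P.W.\ Zerner}. Directional decay of the Green's function for a random nonnegative potential on $\Z^d$. \textit{Ann.\ Appl.\ Probab.} {\bf 8}, 246--280 (1998).

\bibitem[Zy09]{Zy09}{\sc N.\ Zygouras}. Lyapounov norms for random walks in low disorder and dimension greater than three. \textit{Probab.\ Theory Relat.\ Fields} {\bf 143}, 615--642 (2009).

\bibitem[Zy13]{Zy13}{\sc N.\ Zygouras}. Strong disorder in semidirected random polymers. \textit{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} {\bf 49}, 753--780 (2013).

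\end{thebibliography}

\end{document}
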